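\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Closed 3-braids are nearly thin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni computed the topmost term in the knot Floer homology of closed
3-braids. We compute all the terms for every hyperbolic closed
3-braid, and the full knot Floer complex of every knot of braid index
at most three. In particular, up to mirroring, each such knot is
$\nu^+$-equivalent to the connected sum of a torus knot $T_{3,3r+1}$
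and some trefoils. The proof combines the oriented and the unoriented
skein exact triangles.
\end{abstract}

\maketitle

\section{Introduction}

The knot Floer homology of Ozsv\'ath--Szab\'o \cite{OSz1} and Rasmussen
\cite{Ra} assigns to an oriented link $L\subset S^3$ a vector space
$\HFK(L)$, with an Alexander grading $A$ and a Maslov grading $M$. We
work over $\F=\mathbb Z/2$ and put $\delta=A-M$. A knot $K$ has a finer
invariant, the knot Floer complex $CFK(K)$ over $\F[U,V]$. It is
equivalent to $CFK^\infty(K)$, and it determines the Heegaard Floer
homology of all Dehn surgeries on $K$. The basic example of a closed
formula for these invariants is due to Ozsv\'ath and Szab\'o
\cite{OSz2}.

\begin{theorem}
If $L$ has a connected alternating diagram, then $\HFK(L)$ is supported
in $\delta=-\sigma(L)/2$. Hence it is determined by the signature and
the Alexander polynomial.
\end{theorem}

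A link is {\it thin} if $\HFK$ is supported in one $\delta$-grading.
The complex of a thin knot is the sum of the complex of a two-strand
torus knot and some {\it squares} \cite{Pe}. A square is a complex with
four generators and differential
$$\partial q_1=Uq_2+Vq_3,\qquad \partial q_2=Vq_4,\qquad \partial q_3=Uq_4.$$

Closed 3-braids form a classical family whose members are usually not
thin. Ni \cite{Ni} computed the topmost term of their knot Floer
homology, and Chen \cite{Ch} recently treated the next term. (See
\cite{BW} for the next-to-top term of other knots.) Vafaee \cite{Va}
and Lee--Vafaee \cite{LV} found the L-space knots in the family, Martin
\cite{Mar} computed the Rasmussen invariant, and Tru\"ol \cite{Tr}
computed $\Upsilon(1)$. Baldwin \cite{Ba} computed the Heegaard Floer
homology of the double branched covers, and the Khovanov homology has
been determined as well \cite{Sch,KS}. As far as we know, neither the
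remaining terms of $\HFK$ nor the complex have been computed in
general.

We compute them in this paper. Let $h=(\sigma_1\sigma_2)^3$ be the full
twist. An {\it alternating word} is a word in $\sigma_1^{-1}$ and
$\sigma_2$ which contains both letters. Its closure $\widehat w$ is an
alternating link. Up to mirroring, every hyperbolic closed 3-braid is
the closure of $h^dw$ with $w$ alternating and $d\ge0$. So is every
3-braid knot other than the torus knots $T_{3,q}$; see
Theorem~\ref{Mur}.

\begin{thm}\label{homology}
Suppose $w$ is an alternating word with exponent sum $f$, $d\ge0$, and
the closure $L$ of $h^dw$ has $\ell$ components. Then
$$\HFK(L)\cong\HFK(\widehat w)[-2d]\oplus G_0\oplus\dots\oplus G_{d-1}.$$
Here $[-2d]$ lowers the Maslov grading by $2d$, the space $G_i$ is
supported in $\delta=\frac f2+2d+i$, and
$$\sum_A\dim G_i(A)\,t^A=(t^{1/2}+t^{-1/2})^\ell\,(t^{c_i}+t^{-c_i}),
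\qquad c_i=\tfrac{f+3}2+3i.$$
In particular, $\dim\HFK(L)=2^{\ell-1}(\det\widehat w+4d)$.
\end{thm}

For a knot, each full twist thus adds exactly four generators, however
complicated $w$ is. Our main theorem also gives the differential. It
uses complexes $C(r,n)$ with $4r+2|n|+1$ generators, which are written
out in Definition~\ref{model}.

\begin{thm}\label{mainthm}
Suppose the knot $K$ is the closure of a 3-braid. After replacing $K$
by its mirror image if necessary, $CFK(K)$ is chain homotopy equivalent
to the direct sum of $C(r,n)$ and some squares supported in
$\delta=n+2r$, and one of the following holds:
\newline i) $K$ is the closure of an alternating word with exponent sum
$f$, and $(r,n)=(0,\frac f2)$;
\newline ii) $K$ is the closure of $h^dw$, where $d\ge1$ and $w$ is an
alternating word with exponent sum $f$, and $(r,n)=(d-1,\frac f2+2)$;
\newline iii) $K=T_{3,3r+n+1}$ with $n\in\{0,1\}$, and there are no
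squares.
\end{thm}

The number of squares in each Alexander grading can be read off from
Theorem~\ref{homology}. So the whole complex is determined by $d$, $f$
and the Alexander polynomial.

\begin{cor}\label{conc}
With $K,r,n$ as above, $K$ is $\nu^+$-equivalent to
$T_{3,3r+1}\#\,nT_{2,3}$. In particular, the invariant $\Upsilon$ of
\cite{OSS2} is
$$\Upsilon_K(t)=-nt-r\min\{3t,2\},\qquad 0\le t\le1.$$
The thickness $\max\delta-\min\delta$ of $\HFK(K)$ is $r$, so it is a
concordance invariant of 3-braid knots.
\end{cor}

\begin{rem}
The induction on the letters of $w$ in Proposition~\ref{ranks} follows
Baldwin \cite{Ba} and Lowrance \cite{Lo}, who used it for double
branched covers and for Khovanov width. Sch\"utz \cite{Sch} obtained a
splitting of Khovanov homology similar to Theorem~\ref{homology}. The
oriented triangle was applied to long twist regions by Lambert-Cole
\cite{LC}. Our new point is that the ranks given by the unoriented
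triangle force the oriented triangle to break into short exact
sequences. Positivity then determines the Alexander gradings, and
convexity determines the differential.
\end{rem}

\begin{rem}
We do not treat the closures of $h^d\sigma_2^m$ and
$h^d\sigma_1^{-2}\sigma_2^{-1}$. These are graph links with two or three
components.
\end{rem}

Section 2 contains the proof of Theorem~\ref{homology}. In Section 3 we
determine the differential, first modulo $UV$ and then over $\F[U,V]$.

\section{The homology groups of closed 3-braids}

We begin with the normal form and the two exact triangles.

\begin{thm}[Murasugi \cite{Mu}]\label{Mur}
Every 3-braid is conjugate to one of the following, with
$d\in\mathbb Z$:
\newline i) $h^dw$, where $w$ is an alternating word;
\newline ii) $h^d\sigma_2^m$, $m\in\mathbb Z$;
\newline iii) $h^d\sigma_1^{-m}\sigma_2^{-1}$, $m\in\{1,2,3\}$.
\end{thm}

Mirroring preserves type i) and changes the sign of $d$. The closures
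of types ii) and iii) are graph links, and the knots among them are the
torus knots $T_{3,q}$.

\begin{notation}
We grade $\HFK$ as in \cite{OSz1}. Thus the positive Hopf link lies in
$\delta=\frac12$, and the positive trefoil lies in $\delta=1$. Let $W$
be the two-dimensional space with $\delta=0$ and $A=\pm\frac12$. For a
link $L$ with $\ell\le3$ components, put
$$H(L)=\HFK(L)\otimes W^{\otimes(3-\ell)},$$
and let $H^\delta(L)$ be its summand in grading $\delta$. We also write
$H(\beta)$ and $H(D)$ for a braid $\beta$ or a diagram $D$. Put
$$u=t^{1/2},\qquad v=u+u^{-1},\qquad z=u-u^{-1}.$$
\end{notation}

The oriented skein triangle \cite{OSz1}, \cite[Chapter 9]{OSS} takes a
uniform shape in this notation. For an oriented skein triple of
3-braids there is an exact triangle
\begin{equation}\label{or}
H(\beta_-)\longrightarrow H(\beta_0)\otimes W\longrightarrow
H(\beta_+)\longrightarrow H(\beta_-).
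\end{equation}
The maps preserve $A$, and they raise $\delta$ by $\frac12,\frac12,0$
respectively. The triangle is the reduction modulo $U$ of an exact
triangle of complexes of free $\F[U]$-modules, the collapsed minus
complexes of \cite{OSS}. Hence its maps commute with the first
Bockstein differential $\Phi$. The operator $\Phi$ satisfies
$\Phi^2=0$, preserves $\delta$ and raises $A$ by one. On a tensor
product with $W$ it acts as $\Phi\otimes\mathrm{id}$.

The unoriented triangle is due to Manolescu \cite{Ma}, and its gradings
are computed in \cite{MO,Wo}. Let $D_0$ be the oriented resolution of a
diagram $D$ at a crossing. Let $D_\infty$ be the other resolution, with
any orientation. Write $n_\pm$ for the numbers of positive and negative
crossings. If the crossing is positive and
$\nu=n_-(D_\infty)-n_-(D)$, there is a long exact sequence
\begin{equation}\label{unor+}
\to H^{\delta-\frac12}(D_0)\to H^\delta(D)\to
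H^{\delta-\frac\nu2}(D_\infty)\to H^{\delta+\frac12}(D_0)\to
\end{equation}
If the crossing is negative and $\nu=n_+(D_\infty)-n_+(D)$, there is
the mirror sequence
\begin{equation}\label{unor-}
\to H^{\delta+\frac\nu2}(D_\infty)\to H^\delta(D)\to
H^{\delta+\frac12}(D_0)\to H^{\delta+1+\frac\nu2}(D_\infty)\to
\end{equation}

Let $\Delta(\beta)$ be the Alexander polynomial of the closure,
normalized by $\Delta(\beta_+)-\Delta(\beta_-)=z\Delta(\beta_0)$. The
Maslov grading on $H(\beta)$ is integral, and the Euler characteristic
is $-z^2\Delta(\beta)$. For knots this is the usual formula, and
\eqref{or} extends it to links. If $\beta$ has exponent sum $e$, then
the Burau formula reads
$$\Delta(\beta)=\frac{u^e+(-u)^{-e}-\operatorname{tr}\rho(\beta)}{u^2+1+u^{-2}}.$$
Here $\rho$ is the reduced Burau representation, scaled so that the
$\sigma_j$ have eigenvalues $u,-u^{-1}$; see \cite{Jo}. We have
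$\rho(h)=1$. So for any braid $w$ with exponent sum $f$,
\begin{equation}\label{alex}
\Delta(h^dw)=\Delta(w)+\sum_{i=0}^{d-1}z\big(t^{c_i}-(-1)^ft^{-c_i}\big).
\end{equation}

Theorem~\ref{homology} is trivial for $d=0$. For the rest of this
section we fix $d\ge1$.

\begin{defn}\label{level}
Suppose $w$ has exponent sum $f$. The {\it level} of a homogeneous
element of $H(h^dw)$, or of the knot Floer homology of the closure, is
$\delta-\frac f2-2d$. Let $H_i(w)$ be the summand of $H(h^dw)$ in level
$i$, and put
$$P_i(w)=\sum_A\dim H_i(w)(A)\,t^A,\qquad
F_i(w)=v^3\big(u^{f+3+6i}+u^{-f-3-6i}\big).$$
\end{defn}

The first two maps in \eqref{or} preserve the level. We want to show
that $P_i=F_i$ for $1\le i\le d-1$.

\begin{lem}\label{base}
Suppose $w=\sigma_1^{-1}\sigma_2^q$ with $q\ge1$ odd, or
$w=\sigma_1\sigma_2$. For $1\le i\le d-1$ we have $P_i(w)=F_i(w)$, and
the homology of $(H_i(w),\Phi)$ has dimension at most $8$. For $i\ge d$
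we have $H_i(w)=0$. In the first case, $H_i(w)=0$ also for $i<0$.
\end{lem}
\begin{proof}
The closure of $h^d\sigma_1\sigma_2$ is $T_{3,3d+1}$. The closure of
$$h^d\sigma_1^{-1}\sigma_2^q=(\sigma_2\sigma_1)^{3d-1}\sigma_2^{q+1}$$
is obtained from $T_{3,3d-1}$ by positive full twists on two adjacent
strands. Such a knot is an L-space knot \cite{Va}. So in both cases the
knot Floer complex is the staircase determined by the Alexander
polynomial \cite{OSz3}.

By \eqref{alex}, this polynomial is
$$\Delta(w)+\sum_{i=0}^{d-1}\big(t^{\frac f2+3i+2}-t^{\frac f2+3i+1}
-t^{-\frac f2-3i-1}+t^{-\frac f2-3i-2}\big),$$
where $\Delta(w)=t^{f/2}-t^{f/2-1}+\dots+t^{-f/2}$ in the first case
and $\Delta(w)=1$ in the second. The top generator has $M=0$, so it lies
in level $d-1$. As we descend the upper half of the staircase, each step
of length one preserves the level, and each step of length two lowers
it by one. The lower half is symmetric. Hence the four terms with index
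$i$ lie in level $i$. The terms of $\Delta(w)$ lie in level $0$ in the
first case, and in level $-1$ in the second. Finally, $\Phi$ sends the
generator with $A=\frac f2+3i+1$ to the one with $A=\frac f2+3i+2$. We
conclude by tensoring with $W^{\otimes2}$.
\end{proof}

\begin{lem}\label{delete}
Suppose $w$ is an alternating word, and $w'$ is obtained from $w$ by
deleting one letter. Then $\dim H_i(w)\le\dim H_i(w')$ for $i\ne0$. If
the letter is $\sigma_1^{-1}$ and $i\ge1$, then equality holds.
\end{lem}
\begin{proof}
Let $D$ be the diagram of the closure of $h^dw$, with the central
element $h^d$ placed next to the chosen letter. Let $N_i$ be the term
$H^{\delta\mp\nu/2}(D_\infty)$ of \eqref{unor+} or \eqref{unor-} for
$\delta=\frac f2+2d+i$. We claim that $N_i=0$ for $i\ne0$.

First omit $h^d$, and call the resulting connected alternating diagram
$E$. A resolution which disconnects a diagram is always the oriented
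one. So $E_\infty$ is connected and alternating as well. The signature
of such a diagram is $s-n_+-1$, where $s$ is the number of circles in
its all-$A$ state \cite{Tra}. This gives $\sigma(E)=-f$. If the chosen
crossing is positive, then passing to $E_\infty$ lowers $s$ by $1$ and
$n_+$ by $1+\nu$. So $\sigma(E_\infty)=-f+\nu$. If it is negative, then
$\sigma(E_\infty)=-f-\nu$ by mirroring. In both cases
$H^{\delta\mp\nu/2}(E_\infty)$ vanishes unless $\delta=\frac f2$.

In $D_\infty$, two of the three strands of $h^d$ are joined by a cap.
So the full twists can be undone, and $D_\infty$ represents the same
link as $E_\infty$. Of the three pairs of strands in $h^d$, exactly two
are now oppositely oriented, and each pair has $2d$ crossings. Hence
restoring $h^d$ increases $\nu$ by $4d$ in \eqref{unor+}, and decreases
it by $4d$ in \eqref{unor-}. This proves the claim.

The two sequences now read
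\begin{align*}
&\to H_i(w')\to H_i(w)\to N_i\to H_{i+1}(w')\to&&\text{for }\sigma_2,\\
&\to N_i\to H_i(w)\to H_i(w')\to N_{i+1}\to&&\text{for }\sigma_1^{-1},
\end{align*}
and the lemma follows.
\end{proof}

Let $\mathcal W$ be the set of words in $\sigma_1^{-1}$ and $\sigma_2$
which contain $\sigma_2$.

\begin{prop}\label{ranks}
For $w\in\mathcal W$, we have $\dim H_i(w)=16$ if $1\le i\le d-1$, and
$H_i(w)=0$ if $i\ge d$. If $w$ is alternating, then $H_i(w)=0$ for
$i<0$.
\end{prop}
\begin{proof}
By deleting letters, we can reduce an alternating word through
alternating words to a conjugate of $\sigma_1^{-1}\sigma_2$. So the
last statement follows from Lemmas \ref{base} and \ref{delete}.

Let $i\ge1$, and suppose $\sigma_2$ occurs $q$ times in $w$. By
Lemma~\ref{delete},
$$\dim H_i(w)=\dim H_i(\sigma_2^q)=\dim H_i(\sigma_1^{-1}\sigma_2^q),$$
and this is a nonincreasing function of $q\ge1$. By Lemma~\ref{base} it
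has the stated value for all odd $q$, hence for all $q$.
\end{proof}

Let $1\le i\le d-1$, and suppose $w_-,w_0,w_+$ is an oriented skein
triple in $\mathcal W\cup\{\sigma_1\sigma_2\}$. Since $32=16+16$, the
triangle \eqref{or} gives a short exact sequence
\begin{equation}\label{short}
0\to H_i(w_-)\to H_i(w_0)\otimes W\to H_i(w_+)\to0.
\end{equation}
Therefore
\begin{equation}\label{rec}
P_i(w_+)+P_i(w_-)=v\,P_i(w_0).
\end{equation}
The polynomials $F_i$ satisfy the same relation.

Let $\mathcal P$ be the set of Laurent polynomials in $u$ with
nonnegative integer coefficients.

\begin{lem}\label{pos}
Suppose $P\colon\mathbb Z_{\ge0}^k\to\mathcal P$ satisfies
$P(m+2)+P(m)=vP(m+1)$ in each of its $k$ variables, and the sums of
the coefficients of its values are bounded. Then
$$P(m_1,\dots,m_k)=\sum_{\varepsilon\in\{\pm1\}^k}E_\varepsilon\,
u^{\varepsilon_1m_1+\dots+\varepsilon_km_k},\qquad E_\varepsilon\in\mathcal P.$$
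\end{lem}
\begin{proof}
Let $k=1$. Solving the recurrence gives $P(m)=E_+u^m+E_-u^{-m}$, with
rational functions $E_\pm$. Expand both in increasing powers of $u$.
Any given initial segment of $E_-$ agrees with that of
$u^mP(m)=E_-+E_+u^{2m}$ when $m$ is large. So the coefficients of $E_-$
are nonnegative integers with finite sum, that is, $E_-\in\mathcal P$.
Symmetrically, $E_+\in\mathcal P$.

For $k>1$, apply this to the first variable. As functions of the other
variables, $E_\pm$ again satisfy the hypotheses, so we can use
induction.
\end{proof}

\begin{prop}\label{gradings}
For $w\in\mathcal W$ and $1\le i\le d-1$, we have $P_i(w)=F_i(w)$.
\end{prop}
\begin{proof}
Up to cyclic permutation, $w$ belongs to a family
$$\sigma_1^{-m_1}\sigma_2^{m_2}\cdots\sigma_1^{-m_{k-1}}\sigma_2^{m_k}\,\sigma_2,
\qquad m_1,\dots,m_k\ge0,$$
with $k$ even. By Proposition~\ref{ranks} and \eqref{rec},
Lemma~\ref{pos} applies to $P_i$ on this family.

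Let $1<j<k$. When $m_j=0$, the word depends on $m_{j-1}$ and $m_{j+1}$
only through their sum. The exponential functions of the variables
other than $m_j$ are linearly independent. Hence
$E_\varepsilon+E_{\varepsilon'}=0$ whenever
$\varepsilon_{j-1}\ne\varepsilon_{j+1}$, where $\varepsilon'$ is
$\varepsilon$ with its $j$th sign changed. Both terms lie in
$\mathcal P$, so both vanish.

Thus $P_i(w)$ depends only on the numbers $p\ge0$ and $q\ge1$ of letters
$\sigma_1^{-1}$ and $\sigma_2$ in $w$, and
$$P_i(w)=P_i(\sigma_1^{-p}\sigma_2^q)=
\sum_{\alpha,\beta=\pm1}E_{\alpha\beta}\,u^{\alpha(p-1)+\beta(q-1)},
\qquad E_{\alpha\beta}\in\mathcal P.$$

By Lemma~\ref{base} and \eqref{rec}, $P_i=F_i$ when $p=1$. The triple
$\sigma_1^{-1}\sigma_2,\ \sigma_2,\ \sigma_1\sigma_2$ gives
$P_i(\sigma_2)=F_i(\sigma_2)$, so $P_i=F_i$ also when $q=1$. With
$c=6i+3$, these two facts say
\begin{align*}
E_{++}+E_{-+}&=v^3u^{c},&E_{+-}+E_{--}&=v^3u^{-c},\\
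E_{-+}+E_{--}&=v^3u^{c},&E_{++}+E_{+-}&=v^3u^{-c}.
\end{align*}
Since $c>3$, the polynomials $v^3u^c$ and $v^3u^{-c}$ have no monomial
in common. Hence $E_{++}=E_{--}=0$, $E_{-+}=v^3u^c$ and
$E_{+-}=v^3u^{-c}$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
It suffices to prove the isomorphism after tensoring with
$W^{\otimes(3-\ell)}$. Propositions \ref{ranks} and \ref{gradings} give
it in every level except $0$. On the right hand side, level $0$
consists of $\HFK(\widehat w)[-2d]$ and $G_0$.

A space supported in one $\delta$-grading is determined by its Euler
characteristic. So we only have to compare the Euler characteristics of
the two sides. Using $M=A-\delta$, we find that
$G_i\otimes W^{\otimes(3-\ell)}$ contributes
$-z^3\big(t^{c_i}-(-1)^ft^{-c_i}\big)$. The required equality is
therefore \eqref{alex} multiplied by $-z^2$.
\end{proof}

The sequence \eqref{short} also carries information about the
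differential.

\begin{prop}\label{phi}
Suppose $w$ is alternating and $1\le i\le d-1$. Then $\Phi\ne0$ on
$H_i(w)$.
\end{prop}
\begin{proof}
Let $b(w)$ be the dimension of the homology of $(H_i(w),\Phi)$. By
\eqref{short}, $2b(w_0)\le b(w_+)+b(w_-)$. Hence if
$w_1w_2\in\mathcal W$ and $a\in\{\sigma_1^{-1},\sigma_2\}$, the sequence
$b(w_1a^mw_2)$, $m\ge0$, is convex. It is bounded by $16$, so it is
nonincreasing. Thus inserting a letter never increases $b$. By
Lemma~\ref{base},
$$b(w)\le b(\sigma_1^{-1}\sigma_2)\le8<\dim H_i(w).\qedhere$$
\end{proof}

\section{Proof of the main theorem}

Let $R=\F[U,V]$, where $U$ has $(A,M)=(-1,-2)$ and $V$ has
$(A,M)=(1,0)$. The differential preserves $A$ and lowers $M$ by one. We
always take $CFK(K)$ to be {\it reduced}, so that its generators form a
basis of $\HFK(K)$. Homotopy equivalent reduced complexes are
isomorphic.

We refer to a term $U^aV^by$ of $\partial x$ as an {\it arrow} from $x$
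to $y$ of {\it length} $a+b$. For such an arrow,
\begin{equation}\label{arrow}
A(y)=A(x)+a-b,\qquad\delta(y)=\delta(x)+1-a-b.
\end{equation}
The linear part of $\partial$ is $U\Phi+V\Psi$, where $\Phi$ is the
operator of Section 2. From $\partial^2=0$ we get $\Phi^2=\Psi^2=0$ and
$\Phi\Psi=\Psi\Phi$. The symmetry of knot Floer homology preserves
$\delta$, changes the sign of $A$, and exchanges $\Phi$ and $\Psi$.

\begin{defn}\label{model}
For $n\in\mathbb Z$ and $m=|n|$, let $Z_n$ be the complex with
generators $z_0,\dots,z_m,b_1,\dots,b_m$ and differential
$$\partial b_j=Uz_{j-1}+Vz_j\quad(n\ge0),\qquad
\partial z_j=Ub_{j+1}+Vb_j\quad(n<0).$$
Here $z_0$ has $(A,M)=(n,0)$, and any $z_j$ or $b_j$ with index out of
range is zero. This is the complex of the two-strand torus knot with
$\tau=n$.

For $r\ge0$, the complex $C(r,n)$ is obtained from $Z_n[-2r]$ by adding
generators $x_i,y_i,x_i',y_i'$, $1\le i\le r$, in $\delta=n+2r+i$, with
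$$A(x_i)=-A(x_i')=n+3i,\qquad A(y_i)=-A(y_i')=n+3i-1.$$
Put $x_0=z_0$. For $1\le i\le r$ we set
\begin{align*}
\partial y_i&=Ux_i+V^2x_{i-1},&\partial x_i&=0&&(n\ge0),\\
\partial y_i&=Ux_i+V^2x_{i-1}+UV^iz_i,&\partial x_i&=UV^ib_{i+1}&&(n<0).
\end{align*}
The formulas for $\partial y_i'$ and $\partial x_i'$ are obtained by
exchanging $U$ and $V$ and priming all generators, where
$z_j'=z_{m-j}$, $b_j'=b_{m+1-j}$ and $x_0'=z_0'$.
\end{defn}

For example, $C(r,0)$ and $C(r,1)$ are the staircases of $T_{3,3r+1}$
and $T_{3,3r+2}$.

A {\it local map} is a grading preserving chain map over $R$ which is
an isomorphism on homology after inverting $U$ and $V$. There is a local
map $CFK(K')\to CFK(K)$ if and only if $\nu^+(K\#-K')=0$. Two knots are
$\nu^+$-equivalent if there are local maps in both directions
\cite{Ho,Sa}. We will use the following known results.

\begin{itemize}
\item[(a)] If $K_-$ is obtained from $K_+$ by changing a positive
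crossing, there is a local map $CFK(K_+)\to CFK(K_-)$. This is the
inequality $\nu^+(K_-)\le\nu^+(K_+)$ of \cite{BCG}, applied after
summing with $-K_+$.

\item[(b)] If $K$ and $K'$ differ by $m$ crossing changes, there is a
local map $CFK(K)\otimes Z_m\to CFK(K')$. This follows from Sato's
theorem \cite{Sa} that $\nu^+(J\#-mT_{2,3})=0$ whenever $g_4(J)\le m$.

\item[(c)] If $K$ is the closure of a 3-braid with exponent sum $e$,
then $\tau(K)\ge\frac e2-1$ \cite{Pl}. Moreover, $V^2$ kills the torsion
of $H_*(CFK(K)/U)$, since the torsion order is less than the bridge
index \cite{JMZ}.
\end{itemize}

We also need the work of Dai, Hom, Stoffregen and Truong. Let
$(a_1,\dots,a_N)$ be a sequence of nonzero integers of even length. The
associated {\it standard complex} over $R/(UV)$ has generators
$g_0,\dots,g_N$. There is one arrow between $g_{j-1}$ and $g_j$, with
coefficient $U^{|a_j|}$ for odd $j$ and $V^{|a_j|}$ for even $j$. It
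points to $g_{j-1}$ if $a_j>0$, and to $g_j$ if $a_j<0$.

\begin{itemize}
\item[(d)] \cite{DHST} We have $CFK(K)/(UV)\cong S\oplus B$, where $S$
is a uniquely determined standard complex, and $B$ becomes acyclic after
inverting either $U$ or $V$. The sequence of $S$ satisfies
$a_j=-a_{N+1-j}$, and $g_0$ has $(A,M)=(\tau(K),0)$. A local map gives
an inequality between the sequences, in a lexicographic total order. A
local map between two complexes which both reduce to $S$ induces an
injective endomorphism of $S$.
\end{itemize}

Until the proof of Theorem~\ref{mainthm}, $K$ is a knot which is the
closure of $h^dw$, with $w$ alternating and $d\ge2$. Put $r=d-1$ and
$n=\frac f2+2$, so that the level is $\delta-n-2r$. By
Theorem~\ref{homology}, $\HFK(K)$ is supported in the levels
$0,\dots,r$. Each level $i\ge1$ has four generators, with the gradings
of $x_i,y_i,x_i',y_i'$, and we give them these names.

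\begin{lem}\label{initial}
The generator $g_0$ has the gradings of $x_r$, and the sequence of $K$
begins with $r$ copies of $(1,-2)$.
\end{lem}
\begin{proof}
By (c), $\delta(g_0)=\tau(K)\ge n+3r$. This is the largest
$\delta$-grading in $\HFK(K)$, so equality holds. This proves the first
statement.

Assume for the moment that $|n|\ge3r+3$. Then the Alexander gradings of
primed and unprimed generators differ by at least $6$. In particular,
each nonzero bigraded summand in a positive level has dimension one.
We show by descending induction on $i\ge1$ that, for $j=2(r-i)$,
$$g_j=x_i,\qquad a_{j+1}=1,\qquad a_{j+2}=-2.$$

Suppose $g_j=x_i$. Then $x_i$ has no $V$-arrow if $i=r$, and its
$V$-arrow has length two otherwise. So $\Psi x_i=0$, and by symmetry
$\Phi x_i'=0$. By Proposition~\ref{phi}, $\Phi$ is nonzero in level $i$.
The only remaining possibility is $\Phi y_i=x_i$. Hence $g_{j+1}=y_i$
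and $a_{j+1}=1$.

By (c), the $V$-arrow at $y_i$ has length at most two. We apply
\eqref{arrow} to it. If it had length one, its other end would be
$x_i=g_j$, which is impossible. An incoming arrow of length two would
start in level $i+1$ with $A=n+3i+1$, and there is no such generator.
So the arrow is outgoing of length two, that is, $a_{j+2}=-2$. It ends
in level $i-1$ with $A=n+3i-3$, hence at $x_{i-1}$ if $i>1$. This
completes the induction.

For general $n$, insert $\sigma_2^{2m}$ or $\sigma_1^{-2m}$ into $w$.
This gives knots $K^+$ and $K^-$ with the same $r$, and with $n$
replaced by $n\pm m$. For large $m$, both of their sequences begin with
$r$ copies of $(1,-2)$. By (a) and (d), the sequence of $K$ lies
between these two in a lexicographic order. So it begins in the same
way.
\end{proof}

\begin{prop}\label{split}
$CFK(K)$ is the direct sum of some squares in level $0$ and a complex
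$C'$ with $C'/(UV)\cong C(r,n)/(UV)$.
\end{prop}
\begin{proof}
By Lemma~\ref{initial}, the generators $g_0,\dots,g_{2r-1}$ lie in
positive levels, while $g_{2r}$ lies in level $0$ and has $A=n$. By
symmetry, $g_{N-2r+1},\dots,g_N$ lie in positive levels, while
$g_{N-2r}$ lies in level $0$ and has $A=-n$. It follows that
$N-2r\ge2r$. We have now used all $4r$ generators of positive level. So
$g_{2r},\dots,g_{N-2r}$ and all generators of $B$ lie in level $0$. By
\eqref{arrow}, the arrows among them have length one.

Two consecutive equal entries among $a_{2r+1},\dots,a_{N-2r}$ would
contradict $\Phi\Psi=\Psi\Phi$. So these entries alternate in sign.
Since $A(g_{2r})=n=-A(g_{N-2r})$, the middle part of $S$ is
$Z_n[-2r]$. Thus $S\cong C(r,n)/(UV)$.

The generators of $B$ span a module over the exterior algebra on $\Phi$
and $\Psi$, in which $\ker\Phi=\operatorname{im}\Phi$ and
$\ker\Psi=\operatorname{im}\Psi$. Such a module is free. Indeed, if
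$\Phi\Psi\ne0$, then there is a free submodule, which splits off because
the algebra is self-injective. If $\Phi\Psi=0$, then
$\ker\Phi=\operatorname{im}\Phi\subset\ker\Psi=\operatorname{im}\Psi$.
An element of maximal Alexander grading lies in $\ker\Phi$ but not in
$\operatorname{im}\Psi$, so in this case the module is zero.

Lift the basis of $S\oplus B$ to $CFK(K)$. There are no negative levels,
so $\partial=U\Phi+V\Psi$ on level $0$. Hence the generators of $B$ span
a subcomplex $Q\subset CFK(K)$ which is a sum of squares.

A square is the Koszul resolution of $R/(U,V)$, generated by $q_4$.
Since $CFK(K)$ is reduced, taking the constant coefficients of the
generators $q_4$ is a chain map $CFK(K)\to H_*(Q)$. It lifts to a chain
map $CFK(K)\to Q$. The restriction of this lift to $Q$ is a
quasi-isomorphism of reduced complexes, hence an isomorphism. So $Q$ is
a direct summand, and we take $C'=CFK(K)/Q$.
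\end{proof}

It remains to find the arrows of $C'$ which are divisible by $UV$.

\begin{lem}\label{nonneg}
If $n\ge0$, then $C'\cong C(r,n)$.
\end{lem}
\begin{proof}
Suppose an arrow divisible by $UV$ goes from level $i$ to level $j$. By
\eqref{arrow}, we have $i>j$, and $A$ changes by at most $i-j-1$. But
the generators of $C'$ in level $i$ have $|A|\ge n+3i-1$, and those in
level $j$ have $|A|\le n+3j$. So there is no such arrow.
\end{proof}

\begin{lem}\label{map}
For $m>0$ there is a local map $C(r,0)\otimes Z_{-m}\to C(r,-m)$.
\end{lem}
\begin{proof}
Let $I=(U,V)^m\subset R$ and $C=C(r,-m)$. For $0\le i\le r$, put
$$\xi_i=V^mx_i+\sum_{i<j\le m}U^{j-i}V^{m-j+2i}z_j\in IC.$$
The sum in $\partial\xi_i$ telescopes, and Definition~\ref{model} gives
$$\partial\xi_i=0,\qquad \partial(V^my_i)=U\xi_i+V^2\xi_{i-1}\quad(i\ge1).$$
Define $\xi_i'$ symmetrically. Then
$\xi_0'=\xi_0=\sum_jU^jV^{m-j}z_j$. So
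$$x_i\mapsto\xi_i,\qquad y_i\mapsto V^my_i,\qquad
x_i'\mapsto\xi_i',\qquad y_i'\mapsto U^my_i'$$
is a grading preserving chain map $C(r,0)\to IC$.

After inverting $U$ and $V$, the quotient of $C$ by $Z_{-m}[-2r]$ is
acyclic, so $\xi_0$ generates the homology of $C$. Since $Z_m$ is a free
resolution of $I$, our map lifts to a local map
$C(r,0)\to Z_m\otimes C$. The lemma follows, as $Z_{-m}$ is the dual of
$Z_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorem~\ref{Mur}, we may assume $K$ has one of the three stated
forms. In case iii) the complex is a staircase \cite{OSz3}. In case i),
and in case ii) with $d=1$, Theorem~\ref{homology} shows that $K$ is
thin with $\delta=n$. The result then follows from \cite{Pe}.

Let $d\ge2$. By Proposition~\ref{split} and Lemma~\ref{nonneg}, only
the case $n=-m<0$ is left. Insert $\sigma_2^{2m}$ into $w$. The
resulting knot differs from $K$ by $m$ crossing changes, and its complex
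is the sum of $C(r,0)$ and some squares. By (b) and Lemma~\ref{map},
there are local maps
\begin{equation}\label{chain}
C'\longrightarrow C(r,0)\otimes Z_{-m}\longrightarrow C(r,n).
\end{equation}
Both ends reduce to the same standard complex $S$. By (d), the
composition is injective modulo $UV$. The bigraded summands of $S$ are
finite dimensional, so it is an isomorphism modulo $UV$. By the graded
Nakayama lemma, it is an isomorphism over $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conc}]
We need local maps in both directions between $C(r,n)$ and
$C(r,0)\otimes Z_n$. This is trivial for $r=0$. Every pair $(r,n)$ with
$r\ge1$ is realized by a knot in case ii), for instance with
$w=\sigma_1^{-p}\sigma_2^q$ and $p,q$ odd. For $n<0$, the two maps are
given by \eqref{chain}.

For $n\ge0$, insert $\sigma_1^{-2n}$ into $w$ and apply (b). This gives
a local map $C(r,0)\otimes Z_n\to C(r,n)$. In the other direction,
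$C(r,n)$ is the subcomplex of $C(r,0)\otimes Z_n$ spanned by
$x_0\otimes Z_n$ and the elements
$$x_i\otimes z_0,\qquad y_i\otimes z_0,\qquad
x_i'\otimes z_n,\qquad y_i'\otimes z_n\qquad(1\le i\le r),$$
and the inclusion is local.

The invariant $\Upsilon$ is additive and depends only on the
$\nu^+$-equivalence class. On $[0,1]$, the staircase $C(r,0)$ gives
$-r\min\{3t,2\}$, and the positive trefoil gives $-t$. This proves the
formula. Finally, $\HFK(K)$ occupies exactly the gradings
$\delta=n+2r,\dots,n+3r$, and $r=|\tau(K)+\Upsilon_K(1)|$.
\end{proof}

\end{document}
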